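# Avalanches without a Spinodal in the Random Fuse Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional random fuse model with uniformly distributed thresholds in the limit of large lattice size $L$. Let $s$ be the current per bond and $s_c$ its value at breakdown. We prove that $s_c\ln L\to\infty$ in probability. We also prove that, at loads of order $1/\ln L$, the damage grows linearly with $s$ while the mean avalanche size is asymptotically at least $1+(s\ln L)/\pi$. Avalanches therefore become arbitrarily large at a vanishing fraction of the breakdown load, with no divergence of the susceptibility. This excludes both spinodal scaling and the disappearance of avalanches in large samples. By a leading-logarithm expansion, which is not rigorous, we then derive a coagulation equation for the whole size distribution. It gives the exponent $3/2$ at fixed load, a mean size proportional to $L^{2\sqrt2 s/\pi}$, and the exponent $2$, instead of $5/2$, for the distribution integrated over the load.

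## I. Introduction

A slowly loaded heterogeneous solid emits bursts of sound long before it breaks, and their energies are broadly distributed [1]. The standard lattice description of this process is the random fuse model [2,3]. It retains quenched disorder, irreversibility and the long-range redistribution of the load.

Zapperi, Ray, Stanley and Vespignani [4] proposed that the avalanches of this model signal the approach to a spinodal point. Their two-dimensional simulations agreed with the exponents of the fiber bundle with global load sharing [5]. They left open how to take the limit $L\to\infty$, in which the strength is expected to vanish logarithmically [6].

Later work has given conflicting answers. Larger simulations found lattice-dependent exponents above the mean-field value [7], while a study of damage correlations suggested that large samples become increasingly mean-field-like [8]. Shekhawat, Zapperi and Sethna [9] concluded from a crossover scaling theory that the avalanches are a finite-size effect, absent in very large samples. These results rest on simulations and scaling hypotheses. We know of no theorem on the avalanches of the two-dimensional model.

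In this paper we prove such a theorem, for the full Kirchhoff equations and the usual breaking rule. It shows that neither the spinodal nor the finite-size picture describes the avalanches as $L\to\infty$. We then calculate the size distribution that replaces them. That calculation uses an approximation, which we state where it enters; the theorem does not depend on it.

Section II reviews the earlier scenarios. Section III defines the model and states the theorem. Its proof occupies Sec. IV, on the damage, and Sec. V, on the avalanches. Section VI derives the size distribution, and Sec. VII discusses data and open problems. Two deterministic lemmas are proved in the Appendix.

## II. Spinodal Scaling, Finite-Size Criticality and Pseudogaps

In the spinodal picture [4], the number $m$ of bonds broken in an avalanche obeys

$$
P(m)\sim m^{-3/2}f\big(m(1-s/s_c)\big),\qquad \langle m\rangle\sim(1-s/s_c)^{-1/2}. \tag{1}
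$$

The mean size is proportional to the susceptibility, which is the damage produced per unit load. Integration over the load gives the exponent $\tau'=5/2$.

Reference [9] observed that the $1/r^2$ field of a broken bond produces a branching ratio proportional to $\ln L$ times the damage. This will be our scaling variable. That estimate ignores the angular dependence of the field, as does a recent coarse-grained theory [10]. The field is in fact negative in half of the directions. It pushes the current in many bonds below values they have already survived, and these bonds cannot start an avalanche until the load catches up.

A related mechanism is known in amorphous plasticity. There, stability arguments predict a depletion of nearly unstable sites, called a pseudogap [11], and hence avalanches that grow with the system size well below the yield stress [12]. Lin and Wyart [13] computed the depletion in a mean-field model with independent random stress changes. Section V is a rigorous counterpart of the stability argument. In the fuse model the interaction itself changes with the damage, and cracks concentrate the current. We must therefore also show that the sample survives long enough for the mechanism to act.

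## III. The Random Fuse Model in the Large-Size Limit

We take an $L\times L$ square lattice with $N=2L^2$ fuses of unit conductance. The thresholds $D_e$ are independent and uniform in $[0,1]$, and the mean current flows along a diagonal. Up to the unit of current, this is the tilted lattice of Ref. [4], with periodic boundary conditions in place of the electrodes.

We identify each fuse with the dual bond crossing it, so that a crack is a connected set of broken bonds. A conserved current is then the gradient of a stream function. With suitable orientations, the current at load $s$ is $sj$, where $j=1+\nabla u$ and $u$ is periodic. If $B$ is the set of broken bonds, $j$ minimizes $\|j\|^2=\sum_e j_e^2$ subject to $j=0$ on $B$. Breakdown occurs, at load $s_c$, when no such $j$ exists.

Let $H_B$ be the space of periodic gradients that vanish on $B$, and $Y=Y_B$ the orthogonal projection onto it. The current is orthogonal to $H_B$. If a further set $A$ breaks and $Y$ restricted to $A\times A$ is invertible, the new current is

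$$
j^A_e=j_e-\sum_{b\in A}Y(e,b)\,q_b,\qquad \sum_{b'\in A}Y(b,b')\,q_{b'}=j_b\quad(b\in A). \tag{2}
$$

For the intact lattice we write $Y_0$. We have $Y_0(b,b)=\frac12+O(L^{-2})$, and the expansion of the lattice Green function [14] gives, at distance $r=|e-b|$,

$$
-2Y_0(e,b)=\frac1{\pi r^2}\times\begin{cases}\cos2\theta,& e\parallel b\\ \sin2\theta,& e\perp b\end{cases}\;+\;O(r^{-3}+L^{-2}). \tag{3}
$$

Here $\theta$ is the direction of $e-b$, measured from the axis of $e$ toward the other axis.

The load increases continuously. Whenever some bonds have $s|j_e|\ge D_e$, the one with the largest $|j_e|/D_e$ is removed and the currents are recomputed. An avalanche consists of all the failures at one value of $s$.

Let $B_k$, $j^k$ and $Y_k$ describe the state after $k$ failures. This state becomes unstable at the load $\sigma_k=\min_e D_e/|j^k_e|$. If state $n$ is stable at load $s$, the failure history tells us that each intact threshold exceeds

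$$
M_e=\max\Big(s|j^n_e|,\ \max_{k<n}\sigma_k|j^k_e|\Big), \tag{4}
$$

and nothing more. Given the history, the intact thresholds are therefore independent and uniform in $(M_e,1)$. This kind of conditioning is familiar from extremal dynamics [15].

Throughout, $\ell\equiv\ln L$.

**Theorem.** *Fix $T>0$, $0\le t_1<t_2\le T$ and $\eta>0$. The following hold with probability tending to one as $L\to\infty$.*

*(a) The network does not break down at any load $s\le T/\ell$.*

*(b) Uniformly for $s\le T/\ell$, the number of broken bonds is $Ns+o(N/\ell)$, and the resistance is $1+o(1)$ times that of the intact lattice.*

*(c) The avalanches occurring at loads $t_1/\ell\le s\le t_2/\ell$ have mean size*

$$
\langle m\rangle\ \ge\ 1+\frac{t_1}{\pi}-\eta . \tag{5}
$$

Since $T$ is arbitrary, (a) means that $s_c\ln L\to\infty$. Every window in (c) thus lies at $s/s_c\to0$, while $t_1$ can be as large as we wish. This has three consequences.

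- No bound $\langle m\rangle\le C(1-s/s_c)^{-\gamma}$ holds with $C$ and $\gamma$ independent of $L$. In particular Eq. (1) fails, and avalanches do not disappear in large samples.
- The mean size is not proportional to the susceptibility, which by (b) tends to one in every window.
- Dividing $[0,T]$ into short windows shows that the mean size of all avalanches up to $T/\ell$ is asymptotically at least $(T/\pi)/\ln(1+T/\pi)$. Their distribution cannot be bounded by $Cm^{-\tau'}$, uniformly in $L$ and $T$, for any $\tau'>2$.

In the proof we set $S=T/\ell$ and take $L$ large. Constants $C$ and $c$ may depend on $T$. Errors $o(1)$ are uniform over positions and states.

A *box* is a square of side $R=\ell^{7/4}$. For a square $Q$, we write $kQ$ for the concentric square $k$ times as wide. A self-avoiding path on the periodically repeated lattice is *heavy* if more than half of its bonds are in $B$. Let $B^*$ be the set of sites at which a heavy path starts. We call $B$ *sparse* if no heavy path is longer than $\ell^{1.2}$ and every box contains at most $\ell^{2.52}$ sites of $B^*$.

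The cracks of a sparse set can be collapsed to points. Let $d_B$ be the path distance in which broken bonds have length $0$ and intact bonds length $2$. Define a map $\Pi=\Pi_B$ of the sites by

$$
\Pi_i(x)=\min_y\,[\,y_i+d_B(x,y)\,],\qquad i=1,2. \tag{6}
$$

Only a heavy path can improve on the choice $y=x$. Hence $\Pi(x)=x$ outside $B^*$, and $|\Pi(x)-x|\le C\ell^{1.2}$ everywhere. Each $\Pi_i$ changes by at most $2$ across a bond and does not change across a broken bond.

It follows that $\nabla(\zeta\circ\Pi)\in H_B$ for every periodic function $\zeta$. This gradient equals $\nabla\zeta$ on bonds that do not touch $B^*$. On the others it is bounded by $C$ times the maximum of $|\nabla\zeta|$ within distance $C\ell^{1.2}$. A sparse network always conducts, because $\nabla(\Pi_1+\Pi_2)$ is an admissible current.

We need two deterministic facts (see Appendix).

**Lemma 1.** *Suppose that states $0,\dots,n$ are sparse and that their currents have root mean square (rms) at most $3$ on every box. For each box $\Lambda$ there are gradients $\varphi^k$, with $|\varphi^k|\le C$ and $|\nabla\varphi^k|\le C/R$, such that*

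$$
j^k=Y_k\varphi^k+O(\ell^{-10})\ \text{ on }5\Lambda,\qquad \|(Y_0-Y_B)\varphi^k\|^2\le C\ell^{2.52} \tag{7}
$$

*for every sparse $B$, and*

$$
\sum_{e\in5\Lambda}E_e^2\le\ell^{2.53},\qquad E_e\equiv\max_{k\le n}|j^k_e-\varphi^k_e|. \tag{8}
$$

**Lemma 2.** *If $B$ is sparse, then $\sum_{e,b}|Y_B(e,b)-Y_0(e,b)|=o(N\ell)$.*

## IV. Damage before Breakdown

We prove (a) and (b). Set $p=\ell^{-0.9}$ and $R'=\ell^{3/2}$, and call a bond *weak* if $D_e\le p$. A self-avoiding path of length $\nu$, with $5\le\nu\le\ell^{1.2}$, is *soft* if more than $\nu/4$ of its bonds have $D_e\le p\sqrt\nu$. With probability tending to one, the thresholds have the following properties.

**(T1)** In every rectangle with sides at most $R'$, for each orientation and each $x\le p$, the number of thresholds below $x$ is $x$ times the area, up to $O(\ell^{1.8})$.

**(T2)** In every box, at most $C\ell^{2.2}$ weak bonds have another weak bond within distance $4\ell^{1/4}$.

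**(T3)** No soft path is longer than $2\ell$, and soft paths start from at most $C\ell^2$ sites of any box.

For (T1), the Chernoff bound gives a failure probability $e^{-c\ell^{1.5}}$ for each rectangle and each point of a grid of spacing $R'^{-2}$ in $x$. The sum of these probabilities tends to zero.

For the other two we use an elementary bound. If a family of events has total probability $\mu$, the probability that $k$ of them occur on disjoint sets of bonds is at most $\mu^k/k!$.

Close weak pairs near a box have $\mu\le C\ell^{2.2}$, so a maximal disjoint family has at most $C\ell^{2.2}$ members. The remaining weak bonds are mutually separated, so only a bounded number are close to each member. This gives (T2).

Soft paths of length $\nu$ starting in a box have

$$\mu\le CR^2\,8^\nu(p\sqrt\nu)^{\max(2,\nu/4)}.$$

This is at most $C\ell^{1.7}$ for $\nu<100$, and at most $e^{-10\nu}$ for $\nu\ge100$. In the first range there are at most $C\ell^{1.7}$ disjoint soft paths. In the second there are at most $\ell/\nu$ disjoint soft paths with lengths in $[\nu,2\nu)$. Each statement fails with probability at most $e^{-9\ell}$. Every path in a class meets a maximal disjoint family, so each member of that family accounts for at most $C\nu^2$ starting sites. Summing over dyadic $\nu$ gives (T3).

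The rest of the section is deterministic. We show by induction that every state reached at a load $s\le S$ is sparse and has rms current at most $2$ on every box. This holds for state $0$. Assume it for all $k<n$, with $\sigma_k\le S$.

*Step 1: the cracks stay small.* A bond of $B_n$ failed in an earlier state, so $D_b\le S(C+E_b)$. By Eq. (8), applied to those states, every box satisfies

$$
\#\{b\in B_n\cap\Lambda:\ D_b\ge xS\}\le 4\ell^{2.53}/x^2\qquad(x\ge 2C). \tag{9}
$$

Take $x=\ell^{0.01}$ and use (T1) for the smaller thresholds. A box then contains at most $C\ell^{2.51}$ broken bonds. Heavy paths of length at most $4$ therefore start from at most $C\ell^{2.51}$ of its sites.

Now consider heavy paths that are not soft, with lengths in $[\nu,2\nu)$ and between $5$ and $\ell^{1.2}$. Each contains more than $\nu/4$ broken bonds with $D_b>p\sqrt\nu$. By Eq. (9), at most $C\ell^{2.33}/\nu^2$ disjoint such paths start in a box. They account for at most $C\ell^{2.33}$ starting sites, and there are none if $\nu>\ell^{1.17}$.

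Adding the soft paths, we find that heavy paths with lengths between $5$ and $\ell^{1.2}$ start from at most $\ell^{2.34}$ sites of a box. None has length in $[\ell^{1.2}/3,\ell^{1.2}]$. A longer heavy path could be cut into pieces in this range, one of which would be heavy. Hence $B_n$ is sparse, and the network still conducts.

*Step 2: one failure changes little.* Let $b$ be the last broken bond. The difference $j^n-j^{n-1}$ is the shortest vector of $H_{B_{n-1}}$ that cancels the current in $b$.

By Eq. (7), for a box containing $b$, the vector $(Y_n-Y_{n-1})\varphi^{n-1}$ cancels this current up to $O(\ell^{-10})$ and has norm at most $C\ell^{1.26}$. To cancel the remainder, use the gradient of the indicator function of the $B_{n-1}$-cluster of one end of $b$. This cluster does not contain the other end, since $j^{n-1}_b\ne0$, and the gradient has norm at most $C\ell^{1.2}$.

Thus $\|j^n-j^{n-1}\|=o(R)$, and the rms of $j^n$ is at most $3$ on every box. Lemma 1 now applies to all $k\le n$.

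*Step 3: most failures see only a smooth field.* Let $\Delta=-\nabla^T\nabla$ be the lattice Laplacian. Define the smoothed current $h^k=e^{R'^2\Delta}j^k$, treating each orientation separately. On $3\Lambda$, Eq. (8) gives

$$h^k-\varphi^k=O(\ell^{1.265}/R'+R'/R)=o(1).$$

So $h^k$ is bounded and varies by $o(1)$ over distances of order $R'$.

Cover the lattice by boxes with bounded overlap and assign each bond to one of them. Call a weak bond *regular* if no other weak bond lies within $4\ell^{1/4}$ of it, and if $\sum E_e^2\le\ell^{0.19}$ over the disk of radius $\ell^{1/4}$ around it. By (T2) and Eq. (8), at most $C\ell^{2.34}$ weak bonds per box are not regular.

A broken bond that is not weak has $E_e^2\ge c\ell^{0.2}$. There are at most $C\ell^{2.33}$ of these per box, and none lies in the disk of a regular bond. Let $I$ be the set of broken bonds that are not regular. By Step 1, $I^*$ has at most $C\ell^{2.34}$ sites per box.

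In the disk of a regular bond $b$, in any state $k\le n$, we can write $j=j^\circ-q_bY_\infty(\cdot,b)$. Here $j^\circ$ is the gradient of a harmonic function and $Y_\infty$ is the infinite-lattice version of $Y_0$. We have $q_b=0$ if $b$ is intact and $q_b=2j^\circ_b$ if it is broken. The mean-value inequality for $j^\circ-\varphi_b$ gives

$$|j^\circ_b-\varphi_b|\le C\ell^{-1/4}\big(\ell^{0.095}+|j^\circ_b|\big).$$

Therefore

$$
j_b=h_b+o(1)\ \text{ while $b$ is intact},\qquad q_b=2h_b+o(1)\ \text{ afterwards}. \tag{10}
$$

Define $\bar M^k_e=\max_{i<k}\sigma_i|h^i_e|\le C/\ell$, with $\bar M^0=0$. By Eq. (10), a regular bond is broken in state $k$ if $D_b\le\bar M^k_b-o(1/\ell)$, and intact if $D_b\ge\bar M^k_b+o(1/\ell)$.

*Step 4: a coarse-grained equation.* Fix a state $k\le n$ and a periodic function $\zeta$, and let $\zeta'=\zeta\circ\Pi_I$. At the two ends of each regular broken bond, replace the values of $\zeta'$ by their mean. The resulting gradient lies in $H_{B_k}$ and is orthogonal to $j$. Written out, this orthogonality reads

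$$(j,\nabla\zeta')=-\sum_{b\ \rm regular,\ broken}q_b\,(\nabla\zeta')_b .$$

Replacing $\zeta'$ by $\zeta$ affects only bonds that touch $I^*$. By Eq. (8) and the Cauchy–Schwarz inequality, the error per box is at most $\max_{3\Lambda}|\nabla\zeta|$ times

$$C\ell^{2.34}+C\ell^{(2.34+2.53)/2}=o(R^2/\ell).$$

We evaluate the sum over $b$ in rectangles with sides between $R'/2$ and $R'$, using (T1) and Step 3. The result is

$$
\big|(j+2\bar Mh,\nabla\zeta)\big|\le o(R^2/\ell)\sum_\Lambda\max_{3\Lambda}\big(|\nabla\zeta|+R|\nabla\nabla\zeta|\big). \tag{11}
$$

*Step 5: the smooth field is uniform.* Let $r=R',2R',4R',\dots$ run up to order $L$, and set

$$W_r=(e^{r^2\Delta}-e^{4r^2\Delta})Y_0=\int_{r^2}^{4r^2}\nabla e^{t\Delta}\nabla^T\,dt .$$

For the last $r$ we extend the integral to infinity. Then $h-1=\sum_rW_rj$. Each row of $W_r$ is a periodic gradient, so it sums to zero on each orientation. By the usual heat kernel bounds, its $i$th differences are at most $C_ir^{-2-i}e^{-c|e-b|/r}$.

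Insert these rows into Eq. (11). The error is $o(1/\ell)$ for each $r\ge R$, and at most $(R/r)^3/\ell$ for each $r<R$. Both sums over $r$ are $o(1)$, so

$$
h-1=-2\sum_rW_r(\bar Mh)+o(1). \tag{12}
$$

Let $\omega(d)$ be the largest value of $|h^k_e-h^k_{e'}|$ over all $k\le n$ and all parallel bonds at distance at most $d$. Over this distance, $\bar Mh$ varies by at most $C\omega(d)/\ell$. We bound the contribution of each term of Eq. (12) to $\omega(d)$ as follows.

- For $r<d/(2\ell)$, the zero row sums give $C[\omega(r\ell)+1/\ell]/\ell$.
- For $d/(2\ell)\le r\le d$, there are $O(\ln\ell)$ terms, each at most $C/\ell$.
- For $r>d$, the bound on first differences gives $Cd/(r\ell)$.

Hence

$$\omega(d)\le o(1)+\frac C\ell\sum_{r<d/(2\ell)}\omega(r\ell).$$

There are $O(\ell)$ values of $r$, so the discrete Gronwall inequality gives $\omega(L)=o(1)$. The mean of $h$ on each orientation is $1$. Thus $h=1+o(1)$, and by Eq. (8) the rms of $j-1$ is $o(1)$ on every box. This closes the induction.

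Part (a) follows, and so does the statement on the resistance, which is proportional to $\|j\|^2$. By Eq. (10), a regular bond carries $j_b=1+o(1)$ until it breaks, so it breaks at the load $D_b[1+o(1)]$. Only $o(N/\ell)$ weak or broken bonds are not regular. With (T1), this completes the proof of (b).

## V. Avalanches Far from Breakdown

We now prove (c). If many bonds were able to start an avalanche, each avalanche would be large, and together they would break more bonds than (b) allows.

Choose $\delta_L\to0$ slowly. Call a stable state *good* if it is sparse and the rms of $j-1$ over the lattice is at most $\delta_L^2$. This property is determined by the history. By Sec. IV, with probability tending to one, all stable states with $s\le S$ are good. Define

$$Z=\{e\ \text{intact}:\ M_e=sj_e,\ |j_e-1|\le\delta_L\},\qquad z=|Z|/N .$$

Each bond of $Z$ starts an avalanche at the rate $j_e/(1-M_e)=1+o(1)$ per unit load. A bond outside $Z$ that starts an avalanche is not regular, so only $o(N/\ell)$ avalanches start outside $Z$.

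Fix a good state and a first failure in $Z$, which we call the root. The margins $x_e=D_e-M_e$ of the other intact bonds are independent. If $M_e\le\frac12$, the density of $x_e$ lies between $1$ and $2$ on its range.

Fix an integer $K$. Set $\tilde m=K$ if the avalanche has $m\ge K$, breaks a bond with $M_e>\frac12$, or causes breakdown. Otherwise set $\tilde m=m$. Broken bonds with $D_e>\frac12$ are not regular, so over the load window

$$
\sum\tilde m\le\sum m+o(N/\ell). \tag{13}
$$

*Step 1: a comparison cascade.* Fix a small $\alpha>0$. Let $\Omega(\theta)$ be smooth and $\pi$-periodic, supported in $[\alpha,\pi/4-\alpha]$ modulo $\pi$, and satisfy $0\le\Omega\le(1-\alpha)\cos(2\theta)/\pi$ there. Both lines of Eq. (3) are positive in this sector. The integral $\bar\Omega=\int_0^{2\pi}\Omega\,d\theta$ can be made arbitrarily close to $1/\pi$.

Set $a(e,b)=s\,\Omega(\theta)/|e-b|^2$ for parallel bonds with $\ell\le|e-b|\le L/\ell$, and $a(e,b)=0$ otherwise. This kernel is symmetric and nonnegative. We grow a set $\mathcal C$ from the root by repeatedly adding any $e\in Z$ with

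$$x_e\le\sum_{b\in\mathcal C}a(e,b).$$

We claim that

$$
\tilde m\ge\min(|\mathcal C|,K), \tag{14}
$$

except on events whose probabilities, summed over all roots, total $o(N)$.

*Step 2: proof of the claim.* Let $w(e,b)=1/[\ell(1+|e-b|)^2]$. Its row sums are bounded, and its convolution with itself is at most $Cw$. Choose $C_1$, depending on $K$, so that $C_1w\ge 6KS|Y_0|$ and $C_1w\ge Ka$.

A *link tree* is a tree with at most $K$ edges, starting at the root, whose vertices are distinct intact bonds. We require that each child $e$ of a vertex $b$ satisfy $M_e\le\frac12$ and $x_e\le C_1w(e,b)$. A given tree is a link tree with probability at most $\prod 2C_1w$, the product running over its edges.

Sum these weights over all trees and roots. The trees containing a given bond have total weight at most $C$. Those containing two given bonds $e,b$ have total weight at most $Cw(e,b)$. Outside events of total probability $o(N)$, every link tree therefore has four properties.

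1. Its edge lengths lie in $[\ell,L/\ell]$ and differ pairwise by factors of at least $\ell$.
2. Each vertex has $j_b=1+o(1)$ and $Y(b,b)=\frac12+o(1)$.
3. Any two vertices have $Y(e,b)=Y_0(e,b)+o(|e-b|^{-2})$.
4. No intact bond $e$ outside the tree with $M_e\le\frac12$ has $x_e\le6KS|Y(e,b)-Y_0(e,b)|$ for a vertex $b$.

For property 1, each dyadic range of lengths has weight $O(1/\ell)$, and only $O(\ln\ell)$ ranges are excluded for each edge. Property 2 follows from Markov's inequality, because the state is good and $Y_0-Y$ is a projection of rank at most $|B|=o(N)$. Property 3 follows from Markov's inequality and Lemma 2. Violations of property 4 have total weight at most $CS\sum|Y-Y_0|=o(N)$.

Assume these properties and suppose $\tilde m<K$. If the bonds $A$ broken so far form a link tree, properties 1–3 give $q_b=2+o(1)$ in Eq. (2). The next failure $e$ must then have $x_e\le3KS|Y(e,b)|$ for some $b\in A$. By property 4, $x_e\le6KS|Y_0(e,b)|$, so $e$ extends the tree. By induction, the complete avalanche $A$ forms a link tree.

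Suppose now that some $e\in Z\setminus A$ has $x_e\le\sum_{b\in A}a(e,b)$. Attach $e$ to the bond $b\in A$ that maximizes $a(e,b)$, and put $d=|e-b|$. The result is again a link tree. By property 1, every other member of $A$ is either within $Kd/\ell$ of $b$ or farther than $d\ell/2$ from it.

The distant members contribute $o(s/d^2)$ both to $\sum a$ and to the change of current in $e$. The close members are seen from $e$ in the same direction as $b$, up to $o(1)$. By Eq. (3), each of them raises the current in $e$, whatever its orientation, by at least $c\alpha^2s/d^2$ more than its contribution to $\sum a$. Thus $s(j^A_e-j_e)>x_e$.

Since $M_e=sj_e$, the bond $e$ is overloaded when the avalanche ends, which is impossible. Therefore $\mathcal C\subset A$, and Eq. (14) follows.

*Step 3: the size of the cascade.* Process the members of $\mathcal C$ one at a time. Each member $b$ recruits each remaining $e\in Z$ independently, with conditional probability at least $a(e,b)$. So $\mathcal C$ dominates the cluster of the root in independent percolation on $Z$ with these probabilities.

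Fix $G$, and let $X$ count the open self-avoiding paths of length at most $G$ from the root. The row sums of $a$ are bounded, so $\mathbb E X^2\le C_G$, with $C_G$ independent of $K$. Also $\max a\to0$. Hence walks that revisit a vertex, and pairs of distinct paths with the same endpoint, have total weight $o(1)$. Using $\min(X,K)\ge X-X^2/K$, we obtain

$$
\sum_{{\rm root}\in Z}\mathbb E\,\tilde m\ \ge\ \sum_{g=0}^G(1,a_Z^g1)-N\,[\,C_G/K+o(1)\,], \tag{15}
$$

where $a_Z$ is the restriction of $a$ to $Z$.

Consider one orientation, and let $Z_i$ be the corresponding part of $Z$, with $|Z_i|=z_iL^2$. The Fourier transform of $a$ at zero is $s\ell\bar\Omega+o(1)$.

At a wave vector $\xi\ne0$, split $a$ into dyadic shells of radius $r$. If $r|\xi|\le1$, the transform of a shell differs from its nonnegative sum by at most $Csr|\xi|$. If $r|\xi|>1$, summation by parts bounds it by $Cs/(r|\xi|)$. Thus the transform of $a$ is everywhere at least $-Cs$. Parseval's identity then gives

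$$(1,a_{Z_i}1)\ge L^2\,[\,s\ell\bar\Omega\,z_i^2-o(1)\,].$$

The Blakley–Roy inequality [16] states that $(v,a^gv)\ge(v,av)^g$ whenever the symmetric matrix $a$ and the unit vector $v$ have nonnegative entries. We apply it to each $a_{Z_i}$ with $v$ constant, and average over the two orientations by convexity. For $s\ge t_1/\ell$, Eq. (15) becomes

$$
\frac1N\sum_{{\rm root}\in Z}\mathbb E\,\tilde m\ \ge\ \Phi(z)-\frac{C_G}K-o(1),\qquad \Phi(z)=z\sum_{g=0}^G(t_1\bar\Omega z)^g . \tag{16}
$$

*Step 4: counting the failures.* Stop the process at the first stable state that is not good. Consider the number of avalanches rooted in $Z$ and the sum of their $\tilde m$. Each differs from the integral of its rate by a martingale of variance $O(K^2N/\ell)$. These fluctuations are negligible compared with $N/\ell$.

Let $\bar z$ be the average of $z$ over the window, whose width is $\Delta s=(t_2-t_1)/\ell$. The window contains $N\Delta s\,[\bar z+o(1)]$ avalanches. By (b), they break $N\Delta s\,[1+o(1)]$ bonds. Equations (13) and (16), with Jensen's inequality, give

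$$\Phi(\bar z)\le1+C_G/K+o(1).$$

For any fixed $z>1/(1+t_1\bar\Omega)$, we have $\Phi(z)>1$ when $G$ is large. Choosing first $G$ and then $K$ large, we conclude that $\bar z\le1/(1+t_1\bar\Omega)+o(1)$ in probability. Taking $\bar\Omega$ close to $1/\pi$ yields Eq. (5). This completes the proof of the theorem. ∎

## VI. Size Distribution: Spinodal or Coagulation?

We now calculate the size distribution for $s\to0$ at fixed $s\ln L$. The calculation is a leading-logarithm expansion and not a proof.

Section V shows that the triggering steps in an avalanche of bounded size have widely separated lengths. We can therefore switch on the interaction one range at a time. Call a group of failures connected by steps shorter than $r$ an *$r$-cluster*. Shorter steps produce larger overloads, so the breaking rule completes an $r$-cluster before it takes longer steps.

Let $\mathbf n=(n_1,n_2)$ count the bonds of each orientation in a cluster, and let $m=n_1+n_2$. Let $c_{\mathbf n}$ be the number of such clusters per bond and per unit load. By (b), $\sum mc_{\mathbf n}=1$.

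Our approximation is to treat clusters a distance $r$ apart as independent until the interaction of range $r$ is switched on. We also neglect configurations in which two steps of comparable length meet. Such configurations cost an extra power of $s$ without a compensating factor $\ln L$. We have not proved that these corrections remain small when accumulated over all ranges.

By Eq. (3), a cluster changes a distant current by $s|\mathbf n|/(\pi r^2)$ times a shifted cosine of $2\theta$, where $|\mathbf n|=\sqrt{n_1^2+n_2^2}$. Sum this change over both orientations in a shell $d\ln r$. Its positive and negative parts each amount to $|\mathbf n|\,dy$, where

$$
y=\frac4\pi\,s\ln r . \tag{17}
$$

A weak, smooth change of current acts on the smaller clusters as a shift of the load. Where the shift is positive, the clusters that were about to occur do so at once and join the avalanche. A cluster $\mathbf n$ thus captures a cluster $\mathbf n'$ with probability $|\mathbf n|c_{\mathbf n'}dy$.

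Where the shift is negative, activity stops until the load has made up the difference. This suppresses a fraction $\Gamma\,dy$ of the spontaneous clusters, where $\Gamma=\sum|\mathbf n|c_{\mathbf n}$. Writing $\rho=\sum c_{\mathbf n}$, we obtain

$$
\frac{dc_{\mathbf n}}{dy}=\sum_{\mathbf n'+\mathbf n''=\mathbf n}|\mathbf n'|\,c_{\mathbf n'}c_{\mathbf n''}-\big(|\mathbf n|\rho+\Gamma\big)c_{\mathbf n}, \tag{18}
$$

starting from $c_{(1,0)}=c_{(0,1)}=\frac12$ at $y=0$. The avalanches are the clusters at $r=L$, and $\langle m\rangle=1/\rho$.

Equation (18) is a Smoluchowski coagulation equation with kernel $|\mathbf n|+|\mathbf n'|$ and no adjustable parameter. Coagulation has been used before to describe one-dimensional depinning [17]. There the evolution follows the drive, whereas here it follows the range of the interaction.

The simplest case is a mean current along a lattice axis. Only one orientation is then loaded, so $|\mathbf n|=m$ and $y=(2/\pi)s\ln L$. The kernel is additive, and the known solution [18] is the Borel distribution

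$$
P(m)=\frac{(\lambda m)^{m-1}e^{-\lambda m}}{m!},\qquad\lambda=1-e^{-y},\qquad\langle m\rangle=e^y . \tag{19}
$$

The bare branching ratio $y$ is screened to $1-e^{-y}$, which approaches the critical value but never reaches it. The number of avalanches in a load interval is proportional to $\rho\,dy=d\lambda$. At large $y$ the integrated distribution therefore tends to

$$
\int_0^1P(m)\,d\lambda=\frac{e^{-m}}{m^2}\sum_{k\ge m}\frac{m^k}{k!}\simeq\frac1{2m^2}. \tag{20}
$$

We return to the tilted lattice. For any function $f$, Eq. (18) gives

$$\frac d{dy}\sum f(\mathbf n)c_{\mathbf n}=\sum_{\mathbf n,\mathbf n'}|\mathbf n|\,c_{\mathbf n}c_{\mathbf n'}\,[f(\mathbf n+\mathbf n')-f(\mathbf n)-f(\mathbf n')].$$

Set $\delta=n_1-n_2$. By the symmetry between the orientations, $\sum\delta^2c_{\mathbf n}$ is conserved and equals $1$. Since $|\mathbf n|^2=(m^2+\delta^2)/2$, we have

$$0\le|\mathbf n|-\frac m{\sqrt2}\le\min\Big(\frac{|\delta|}{\sqrt2},\frac{\delta^2}{2\sqrt2\,m}\Big).$$

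The choice $f=1$ gives $d\ln\rho/dy=-\Gamma$, with $0\le\Gamma-1/\sqrt2\le\sqrt{\rho/2}$. The choice $f=m^2$ shows that the cutoff size $m_c\equiv\sum m^2c_{\mathbf n}$ obeys $0\le dm_c/dy-\sqrt2\,m_c\le1/\sqrt2$. Integrating, we find

$$
e^{y/\sqrt2}\le\langle m\rangle\le e^2e^{y/\sqrt2},\qquad e^{\sqrt2y}\le m_c\le\tfrac32e^{\sqrt2y}. \tag{21}
$$

Thus $\langle m\rangle\sim L^{2\sqrt2s/\pi}$ and $m_c\sim\langle m\rangle^2$, consistent with the rigorous bound (5). Applying the independent-kick formula of Ref. [13] would give $\langle m\rangle\sim e^y$. The factor $1/\sqrt2$ appears because the dipoles of an avalanche add as vectors.

For the shape of the distribution, define $U(\kappa)=\sum(1-e^{-\kappa m})c_{\mathbf n}$. It obeys

$$\partial_yU=-U\big[(1-\partial_\kappa U)/\sqrt2+O(\kappa)\big].$$

Without the $O(\kappa)$ term, $\kappa-U$ is constant along the characteristics and $U\propto e^{-y/\sqrt2}$. The small-$\kappa$ relation $\kappa=U+m_cU^2/2$ is therefore carried into the whole scaling region $\kappa\sim1/m_c$. The $O(\kappa)$ term matters only at finite $y$, where it changes the amplitude of $m_c$. Solving for $U$ and inverting the transform, we obtain the rate of avalanches of size $m$:

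$$
c_m\simeq\frac{m^{-3/2}}{\sqrt{2\pi m_c}}\,e^{-m/2m_c},\qquad\int_0^\infty c_m\,dy\simeq\frac1{\sqrt2\,m^2}. \tag{22}
$$

The exponent $3/2$ of Ref. [4] survives. However, the cutoff grows exponentially with $s\ln L$ instead of diverging at $s_c$, and the integrated exponent becomes $\tau'=2$.

## VII. Comparison with Data and Open Problems

For $L$ of order $100$ and a damage of ten to twenty percent, $y$ is only of order one. The simulations of Refs. [4,7] therefore lie far from the large-$y$ regime, and their effective exponents do not conflict with our results. A more direct test would be to plot $\langle m\rangle$ at small loads against $s\ln L$ rather than $s/s_c$. On the tilted lattice, Eq. (18) predicts a single curve with initial slope $4/\pi$.

Reference [4] noted that the integrated distribution of acoustic energies measured in Ref. [1] has an exponent close to $2$ rather than $5/2$. This matches Eq. (22). Given the slow growth of $y$ with the size, we do not regard the agreement as a confirmation.

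For a threshold distribution $F(x)=x^\beta$, the derivation of Sec. VI applies with $y=(4/\pi)\beta F(s)\ln L$. If we accept the nucleation estimate $F(s_c)\sim(\ln L)^{-\beta/2}$ of Ref. [9], then $y\sim(\ln L)^{1-\beta/2}$ at breakdown. We therefore expect avalanches to disappear in large samples only for $\beta>2$, and to grow without bound for $\beta<2$. In both cases the final crack may still appear by nucleation.

Three problems remain. The theorem covers loads of order $1/\ln L$ and gives no upper bound on $s_c$. Its bound on $\langle m\rangle$ is linear in $s\ln L$, and a proof of the exponential law would require a proof of Eq. (18). Finally, we have not treated spring networks.

In summary, we have proved that large fuse networks produce avalanches of unbounded mean size far below breakdown, while their damage and conductivity show no singularity. The leading-logarithm calculation attributes these avalanches to the merging of failures over all length scales, and predicts an integrated exponent of $2$.

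## Appendix

We prove Lemmas 1 and 2. The comparison with harmonic functions follows an idea from homogenization theory [19]. We use the Poincaré inequality, the maximum principle and the interior estimates for lattice harmonic functions.

Let $B$ be sparse, $Y=Y_B$ and $r\ge\ell^{1.3}$. The density of $B^*$ in any square of side $r$ is at most $C\varepsilon_r$, where

$$\varepsilon_r=\ell^{2.52}/\min(r,R)^2\le\ell^{-0.08}.$$

The vector $Y\nabla\zeta$ is the closest element of $H_B$ to $\nabla\zeta$. Comparing it with $\nabla(\zeta\circ\Pi)$ gives

$$
\|(Y_0-Y)\nabla\zeta\|^2\le C\varepsilon_rr^2\sum_Q\max_{3Q}|\nabla\zeta|^2, \tag{A1}
$$

where the sum runs over a covering by squares of side $r$.

Call $v=\nabla\psi$ a *solution* in a square if it vanishes on $B$ there and is orthogonal to every $\nabla\xi\in H_B$ with $\xi$ supported in the square. Let $Q$ have side $r$ and let $v$ be a solution in $2Q$. Take $\xi=(\chi\circ\Pi)^2(\psi-\psi_0)$, where $\chi$ is a smooth cutoff and $\psi_0$ is any constant. This gives the Caccioppoli inequality

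$$
\|v\|_Q\le\frac Cr\,\|\psi-\psi_0\|_{2Q}. \tag{A2}
$$

*Approximation step.* Suppose that $v$ is a solution in $8Q$ with rms at most $1$ there. We construct $\zeta$, supported in $4Q$ and satisfying $|\nabla^i\zeta|\le C_ir^{1-i}$, such that $v-Y\nabla\zeta$ is a solution in $2Q$ with rms at most $C\varepsilon_r^{1/8}$ on $Q$.

Normalize $\psi$ to have zero mean on $8Q$. Let $\psi_d$ be its convolution with a smooth bump of width $d=r\varepsilon_r^{1/8}$. The rms of $\psi-\psi_d$ on $6Q$ is at most $Cd$.

For a translate $\xi$ of the bump, we have $(v,\nabla\xi)=(v,\nabla\xi-\nabla(\xi\circ\Pi))$. The last difference is bounded by $Cd^{-3}$ and is supported on bonds touching $B^*$. Hence $|\Delta\psi_d|\le Cd^{-3}r^2\varepsilon_r^{1/2}$ on $6Q$.

Let $\bar\psi$ be harmonic in $6Q$ with boundary values $\psi_d$. By the maximum principle,

$$|\bar\psi-\psi_d|\le Cr^4d^{-3}\varepsilon_r^{1/2}=Cr\varepsilon_r^{1/8}.$$

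Take $\zeta=\chi\bar\psi$, where $\chi$ equals $1$ on $3Q$ and is supported in $4Q$. The interior estimates give the bounds on its differences. Since $\zeta$ is harmonic in $2Q$, the field $Y\nabla\zeta$ is a solution there.

By Eq. (A1) and the Poincaré inequality, the potential of $v-Y\nabla\zeta$ has rms at most $Cr\varepsilon_r^{1/8}$ on $2Q$, up to a constant. Equation (A2) completes the step.

*Proof of Lemma 1.* Apply the approximation step to $j^k$, and then repeatedly to the remainder, $100$ times in all. Use concentric squares that shrink by a factor $8$ each time and end at $5\Lambda$. At these scales $\varepsilon_r=\ell^{-0.98}$. The final remainder has rms $O(\ell^{-12.25})$, so it is $O(\ell^{-10})$ pointwise.

Let $\zeta^k$ be the sum of the functions obtained, and set $\varphi^k=\nabla\zeta^k$. Then $\zeta^k$ is supported in $C\Lambda$ and $|\nabla^i\zeta^k|\le C_iR^{1-i}$. Together with Eq. (A1), this proves Eq. (7).

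Next expand $\zeta^k$ in a Fourier series on a larger square and multiply by a fixed cutoff. This gives $\varphi^k=\sum_i\gamma_i^k\varphi_{(i)}$. The gradients $\varphi_{(i)}$ do not depend on $k$, are bounded by $1$, and are supported in $C\Lambda$. By smoothness, $\sum_i\max_k|\gamma^k_i|\le C$.

Fix $i$. The spaces $H_{B_k}$ are nested, so the increments $(Y_{k-1}-Y_k)\varphi_{(i)}$ are mutually orthogonal. By Eq. (A1), their squared norms sum to at most $C\ell^{2.52}$. Group consecutive increments into at most $CR^4$ blocks, each of which is either a single increment or has squared norm at most $R^{-2}$.

The Rademacher–Menshov inequality [20] states that $J$ mutually orthogonal vectors satisfy

$$\sum_e\max_k\Big|\sum_{l\le k}v_l(e)\Big|^2\le(2+\log_2J)^2\sum_l\|v_l\|^2 .$$

We apply it to the block sums. Inside a block of several increments, the partial sums change by at most $1/R$ at each bond. Therefore

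$$\sum_{e\in5\Lambda}\max_k\big|[(Y_0-Y_k)\varphi_{(i)}](e)\big|^2\le C\ell^{2.52}(\ln\ell)^2 .$$

Summing over $i$ with the triangle inequality, and using Eq. (7), we obtain Eq. (8). ∎

*Proof of Lemma 2.* The operator $Y_0-Y$ is a projection of rank at most $|B|\le CN\ell^{-0.98}$. By the Cauchy–Schwarz inequality, pairs at distance $O(\ell^{1.3})$ contribute $O(N\ell^{0.81})$ to the sum.

Cover the other pairs by blocks $Q\times Q'$, where the two squares have dyadic side $r\ge\ell^{1.3}$ and lie at a distance between $10r$ and $Cr$. There are $O(\ell)$ values of $r$ and $O(N/r^2)$ blocks for each. The sum of absolute values in a block is at most $Cr^2$ times its Hilbert–Schmidt norm. It therefore suffices to show that each block of $Y-Y_0$ has Hilbert–Schmidt norm $o(1)$.

Let $f$ be a unit vector supported in $Q'$. Then $v=Yf=\nabla\psi$ is a solution in $8Q$. Divide each of $2Q$ and $4Q$ into $k^2$ nearly equal cells, and require the means of $\psi$ to be equal on the cells of each division. This imposes at most $2k^2$ linear conditions on $f$. Under these conditions, Eq. (A2) and the Poincaré inequality give

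$$\|v\|_Q\le\frac Ck\|v\|_{2Q}\le\frac C{k^2}\|v\|_{4Q}\le\frac C{k^2}.$$

So the $i$th singular value of the block of $Y$ is at most $C/i$. The same holds for $Y_0$, and hence for their difference.

It remains to show that the largest singular value of the difference is $o(1)$. For any unit $f$ supported in $Q'$, apply the approximation step and Eq. (A1) to both $Yf$ and $Y_0f$. They show that, on $Q$, the field $(Y-Y_0)f$ is within $o(1)$ in norm of a field $g$ with $|g|\le C/r$ and $|\nabla g|\le C/r^2$.

Let $\chi$ be a cutoff supported in $Q$ and equal to $1$ outside a boundary layer of width $\alpha r$. Since $\chi^2g$ is smooth on the scale $r$, the heat kernel decomposition of $Y_0$ bounds the gradient $Y_0(\chi^2g)$ by $C_\alpha r/(r+x)^2$ at distance $x$ from $Q$. Equation (A1) then gives

$$\|(Y_0-Y)\chi^2g\|=\|(Y_0-Y)Y_0(\chi^2g)\|\le C_\alpha\varepsilon_r^{1/2}.$$

Consequently

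$$\|\chi g\|^2=(\chi^2g,(Y-Y_0)f)+o(1)=o(1),$$

and so $\|g\|_Q^2\le C\alpha+o(1)$. Since $\alpha$ is arbitrary, the largest singular value is $o(1)$. The squared Hilbert–Schmidt norm is therefore at most $\sum_i\min(o(1),C/i)^2=o(1)$. ∎
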